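\documentclass[10pt,pre]{revtex4}
\usepackage{amsmath,amssymb}

\begin{document}

\title{Superdiffusion in the Hamiltonian Mean Field model with Tsallis momenta:\\
rigorous bounds for finite $N$ and any initial magnetization}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

In ref.~\cite{reply} Rapisarda and Pluchino defend a nonextensive description of the Hamiltonian Mean Field (HMF) model against the objections of ref.~\cite{comment}. In that description one index $q$ fixes both the decay of momentum correlations and, through $\gamma=2/(3-q)$, the growth $\sigma^2\sim t^\gamma$ of the mean square displacement \cite{epn,bukman}. They insist that a theory should keep $N$ finite and allow for the violent relaxation of a magnetized initial state. Their evidence is numerical, and it was later shown that in a stationary state the fitted correlations would give normal diffusion \cite{afr}. The competing kinetic theory \cite{bd} predicts $\gamma=(\nu+7)/(\nu+2)$ for momentum tails $|p|^{-\nu}$. It agrees with simulations \cite{ybd}, but it is a formal expansion in $1/N$ about a stable homogeneous state. The rigorous results known to us either stop at times of order $\ln N$ \cite{bh} or need data close to a stable stationary state \cite{cr,fr,frs}.

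Here we prove superdiffusion for the exact $N$-body dynamics with $q$-Gaussian initial momenta, for a range of $q$ that includes $3/2$. The initial angles are arbitrary, no stability is assumed, and the bounds can extend beyond the collisional time $t\sim N$. We state the results in {\it (i)}, derive three estimates in {\it (ii)--(iv)}, give the proofs in {\it (v)--(vii)}, and compare with the two theories in {\it (viii)}.

\medskip
{\it (i)} We consider
\begin{equation}
H=\sum_{i=1}^N\frac{p_i^2}{2}+\frac1{2N}\sum_{i,j=1}^NV(\theta_i-\theta_j),
\end{equation}
where $V\ge0$ is smooth, even and $2\pi$-periodic. The HMF model is $V=1-\cos\theta$. We take any trajectory with $H\le NU$, follow the angles on the real line, and set
\begin{equation}
\sigma^2(t)=\frac1N\sum_i[\theta_i(t)-\theta_i(0)]^2,\qquad
m(P,t)=\frac1N\,\#\{i:|p_i(t)|>P\}.
\end{equation}
The equations of motion are $\dot\theta_i=p_i$ and $\dot p_i=F(\theta_i,t)$, with the bounded force $F(\theta,t)=-N^{-1}\sum_jV'(\theta-\theta_j(t))$. Energy conservation gives
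\begin{equation}\label{energy}
m(P,t)\le 2U/P^2 .
\end{equation}
The constants $C,c>0$, and the thresholds implied by the word ``large'', may depend on $V$, $U$ and the fixed parameters of each statement. They never depend on $N$, $P$, $t$ or the trajectory.

The first result says that momentum tails spread at most as $t^{1/5}$.

\smallskip
{\bf Theorem 1.} {\it Let $0<\eta<1$ and $\kappa>0$. For large $P$,
\begin{equation}\label{thm1}
m(P,t)\le 2\,m(P^{1-\eta},0)+P^{-\kappa}\qquad\text{for }0\le t\le P^{5-\eta}.
\end{equation}
If all $|p_i(0)|\le p_0$, as for a water bag of any magnetization, then $\max_i|p_i(t)|\le C(1+t)^{1/5+\eta}$ for all $t\ge0$.}
\smallskip

The $q$-Gaussian density, proportional to $[1+(q-1)\beta p^2]^{-1/(q-1)}$ with $1<q<5/3$, has tails $|p|^{-\nu}$ with $\nu=2/(q-1)>3$. We therefore consider initial momenta such that, for fixed $a,A>0$,
\begin{equation}\label{tail}
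a\,p^{1-\nu}\le m(p,0)\le A\,p^{1-\nu}\qquad\text{for }1\le p\le P_* .
\end{equation}

{\bf Theorem 2.} {\it Assume (\ref{tail}) with $\nu>3$, and let $b=\min(\nu,5)$ and $0<\eta<1$. There is $t_0$, independent of $N$ and $P_*$, such that:

(a) $\sigma^2(t)\ge t^{\,2-(\nu-3)/b-\eta}$ for $t_0\le t\le P_*^{\,b-\eta}$;

(b) $\max_{0\le s\le t}\sigma^2(s)\ge t^{\,12/(\nu+3)-\eta}$ for $t_0\le t\le P_*^{(\nu+3)/2}$;

(c) if the upper bound in (\ref{tail}) remains true throughout $[0,t]$, then (a) holds with $b=\nu$.}
\smallskip

In terms of $q$, part (a) gives
\begin{equation}\label{gamma}
\gamma\ge\frac{3q-1}{2}\qquad\text{for }\ \frac75\le q<\frac53,
\end{equation}
and an exponent larger than $1$ for all $q>5/4$. Part (b) extends superdiffusion of the running maximum to $q>11/9$. Part (c) extends (\ref{gamma}) to all $1<q<5/3$ in a quasi-stationary state that keeps its $q$-Gaussian envelope. For comparison, boundedness of the force alone gives only $\gamma\ge5-\nu$.

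\smallskip
{\bf Theorem 3.} {\it Let the $p_i(0)$ be independent samples of a $q$-Gaussian, and let $0<\eta<1/(\nu-1)$. There are $U,a,A$ such that, with probability tending to one as $N\to\infty$, the following holds for every choice of the initial angles. We have $H\le NU$, condition (\ref{tail}) holds with $P_*=N^{1/(\nu-1)-\eta}$, and
\begin{equation}\label{thm3}
\sigma^2(t)\ge N^{-(\nu-3)/(\nu-1)-\eta}\;t^2\qquad\text{for }0\le t\le N^{5/(\nu-1)-\eta}.
\end{equation}}

{\it (ii)} The force due to slow particles varies slowly, up to a small error. Fix $0<\varepsilon<1/4$ and $K\ge1$, take $P$ large, and put
\[
\Lambda=P^{1-2\varepsilon},\qquad h=P^{-1+\varepsilon},\qquad \mu=\mu(t)=m(\Lambda,t).
\]
Let $0\le\chi\le1$ be smooth, with $\chi(x)=0$ for $|x|\le1$ and $\chi(x)=1$ for $|x|\ge2$, and write $\chi_j=\chi(p_j/\Lambda)$. The force due to the fast particles is
\begin{equation}
R(\theta,t)=-\frac1N\sum_j\chi_jV'(\theta-\theta_j),\qquad |R|\le C\mu .
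\end{equation}
We claim that $F=R+L+E$, where $L$ has zero mean in $\theta$ and
\begin{equation}\label{split}
|\partial_\theta^k\partial_t^lL|\le C_{kl}\,h^{-l}\quad(k,l\ge0),\qquad
|E|\le C(\mu\Lambda^{-2}+P^{-K}).
\end{equation}

To prove this, choose an integer $n\ge K/\varepsilon$ and a smooth $w$ supported in $[-1,1]$, with $\int w=1$ and $\int x^lw=0$ for $1\le l<n$. The trajectory exists for all real times, so we may define
\[
S=F-R,\qquad L(\theta,t)=\int w(x)\,S(\theta,t+hx)\,dx,\qquad E=S-L .
\]
The function $S$ has zero mean in $\theta$, and all its $\theta$-derivatives are bounded. Putting the time derivatives on $w$ gives the assertions on $L$.

To bound $E$ at a time $t_1$, let $J=\{j:|p_j(t_1)|\le3\Lambda\}$, and consider only times with $|t-t_1|\le h$. Since the force is bounded, particles outside $J$ keep $\chi_j=1$ and do not contribute to $S$. Let $(\tilde\theta_j,\tilde p_j)_{j\in J}$ have the same data at $t_1$ and solve the equations of motion with the particles outside $J$ deleted, the factor $1/N$ being unchanged. The deleted force is at most $C\mu(t_1)$. Gronwall's inequality for the maximum over $j\in J$ gives
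\[
|\theta_j-\tilde\theta_j|\le C\mu(t_1)h^2,\qquad |p_j-\tilde p_j|\le C\mu(t_1)h .
\]
Let $\tilde S=-N^{-1}\sum_{j\in J}[1-\chi(\tilde p_j/\Lambda)]V'(\theta-\tilde\theta_j)$. As $h\Lambda=P^{-\varepsilon}\le1$, we have
\[
|S-\tilde S|\le C\mu(t_1)(h^2+h/\Lambda)\le C\mu(t_1)\Lambda^{-2}.
\]
The reduced system has $|\tilde p_j|\le4\Lambda$. Differentiating its equations of motion gives, by induction, $|d^l\tilde\theta_j/dt^l|\le C_l\Lambda^l$ for all $l\ge1$. Hence $|\partial_t^n\tilde S|\le C\Lambda^n$. By Taylor's formula and the vanishing moments of $w$,
\[
\Big|\tilde S(\theta,t_1)-\int w(x)\tilde S(\theta,t_1+hx)\,dx\Big|\le C(h\Lambda)^n\le CP^{-K}.
\]
This proves (\ref{split}).

\medskip
{\it (iii)} A particle with momentum of order $P$ or larger responds mainly to $R$. More precisely, while $|p_i|\ge P/4$ it has a corrected momentum $I_i$ with
\begin{equation}\label{adiab}
|I_i-p_i|\le C/P,\qquad \dot I_i=R(\theta_i,t)+O(\mu\Lambda^{-2}+P^{-K}).
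\end{equation}
The construction is classical averaging over one fast angle \cite{neishtadt}; see ref.~\cite{cew} for a fast rotator in a chain. Estimate (\ref{split}) is what makes it uniform in $N$.

We look for curves $p=I+u(\theta,I,t)$ that are almost invariant under the force $L$, that is, for which the residual
\[
r=\partial_tu+(I+u)\,\partial_\theta u-L
\]
is small. Write $v\prec\alpha$ if $|\partial_\theta^k\partial_t^l\partial_I^jv|\le C_{klj}\,\alpha\,h^{-l}P^{-j}$ on $|I|\ge P/8$ for all $k,l,j\ge0$. Such bounds multiply under products, and we have $L\prec1$ and $1/I\prec1/P$. Let $\partial_\theta^{-1}$ denote the primitive with zero mean. Starting from $u_0=0$, whose residual is $r_0=-L$, define
\[
d_k=-I^{-1}\partial_\theta^{-1}r_k,\qquad u_{k+1}=u_k+d_k .
\]
This is possible because $r_k$ has zero mean whenever $u_k$ does. The new residual is
\[
r_{k+1}=\partial_td_k+\tfrac12\,\partial_\theta\big[(u_k+u_{k+1})d_k\big].
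\]
Since $1/(hP)=P^{-\varepsilon}$, induction gives $u_k\prec P^{-1}$, $r_k\prec P^{-k\varepsilon}$ and $d_k\prec P^{-1-k\varepsilon}$. Take $u=u_n$, so that
\[
|u|\le CP^{-1},\qquad |\partial_Iu|\le CP^{-2},\qquad |r|\le CP^{-K}.
\]
For $|p_i|\ge P/4$ the equation $p_i=I_i+u(\theta_i,I_i,t)$ then has a unique solution, smooth in time. Differentiating it gives $F=(1+\partial_Iu)\dot I_i+r+L$. Thus $\dot I_i=(R+E-r)/(1+\partial_Iu)$, which yields (\ref{adiab}).

In particular $|\dot I_i|\le C(\mu+P^{-K})$. Therefore, as long as $\mu\le\mu_*$, no particle can cross the band $P/2\le|p|\le P$, in either direction, within the time
\begin{equation}\label{cross}
\tau=\frac{cP}{\mu_*+P^{-K}} .
\end{equation}

{\it (iv)} The distribution of the fast particles changes much more slowly than (\ref{cross}) suggests. Fix a smooth $\varphi$ that vanishes for $|x|\le1/2$ and has $\varphi'=0$ for $|x|\ge1$, and let $\Phi(t)=N^{-1}\sum_i\varphi(p_i(t)/P)$. If $\mu\le\mu_*$ on $[0,T]$, then
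\begin{equation}\label{pop}
|\Phi(t)-\Phi(0)|\le C\big[(\Lambda^{-2}+T\Lambda^{-5})\,\mu_*+TP^{-K}\big]\qquad\text{for }0\le t\le T .
\end{equation}
The cancellation behind this is a single-trajectory counterpart of the vanishing of the $1/N$ collision term in one dimension \cite{bd,fbc}. We exploit it by adding a correction to $\Phi$, as in the method of almost conserved quantities for dispersive equations \cite{ckstt}.

Let $Q=N^{-1}\sum_i\varphi(I_i/P)$, where the terms with $|p_i|<P/4$ are set to zero. Only particles with $|p_i|>P/3\ge2\Lambda$ contribute to $Q$ or $\Phi$. Hence $Q$ is smooth in time and $|Q-\Phi|\le C\mu P^{-2}$. Put $g(p)=P^{-1}\varphi'(p/P)$, so that $|g|\le C/P$ and $|g(I_i)-g(p_i)|\le CP^{-3}$. By (\ref{adiab}),
\[
\dot Q=\frac1N\sum_ig(p_i)R(\theta_i,t)+O(\mu^2\Lambda^{-3}+P^{-K}).
\]
Since $g(p_i)=\chi_ig(p_i)$ and $V'$ is odd, the main term equals
\begin{equation}\label{pair}
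-\frac1{2N^2}\sum_{i,j}\chi_i\chi_j\,[g(p_i)-g(p_j)]\,V'(\theta_i-\theta_j).
\end{equation}
The bracket vanishes at the resonance $p_i=p_j$. We can therefore divide by the relative velocity, and define
\[
G(p,p')=\chi(p/\Lambda)\,\chi(p'/\Lambda)\,\frac{g(p)-g(p')}{p-p'},\qquad
W=\frac1{2N^2}\sum_{i,j}G(p_i,p_j)\,V(\theta_i-\theta_j).
\]
The quotient equals $\int_0^1g'(p'+x(p-p'))\,dx$. So $G$ is smooth, with $|G|\le CP^{-2}$ and $|\nabla G|\le C\Lambda^{-3}$. Both $G$ and $\nabla G$ vanish unless $|p|,|p'|>\Lambda$, and in particular $|W|\le C\mu^2P^{-2}$. In $\dot W$, differentiating the angles gives exactly the opposite of (\ref{pair}). Differentiating the momenta gives $O(\mu^2\Lambda^{-3})$, because the force is bounded. Thus
\begin{equation}
\Big|\frac{d}{dt}(Q+W)\Big|\le C(\mu^2\Lambda^{-3}+P^{-K})\le C(\mu\Lambda^{-5}+P^{-K}),
\end{equation}
where the last step uses (\ref{energy}) and explains the exponent $5$. Integration gives (\ref{pop}).

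\medskip
{\it (v)} Theorem 1 follows by iterating (\ref{pop}) over finitely many scales. Choose an integer $\ell$ with $\ell\eta/2\ge\kappa+1$, then $\varepsilon$ with $(1-2\varepsilon)^\ell\ge1-\eta/20$, and take $K=2(\kappa+7)$. The scales
\begin{equation}\label{scales}
P_k=P^{(1-2\varepsilon)^k},\qquad k=0,\dots,\ell,
\end{equation}
lie between $P^{1-\eta/20}$ and $P$, and $P_{k+1}$ is the $\Lambda$ associated with $P_k$. Let $T=P^{5-\eta}$ and $m_k=\max_{[0,T]}m(P_k,\cdot)$. For $k<\ell$ we have
\[
P_{k+1}^{-2}+TP_{k+1}^{-5}\le2P^{-3\eta/4},\qquad TP_k^{-K}\le P^{-\kappa-2},\qquad P_k/2\ge P^{1-\eta}.
\]
Apply (\ref{pop}) at scale $P_k$, with $0\le\varphi\le1$ and $\varphi=1$ for $|x|\ge1$. Then $m(P_k,t)\le\Phi(t)$ and $\Phi(0)\le m(P_k/2,0)$. For large $P$ this gives
\[
m_k\le m(P^{1-\eta},0)+P^{-\kappa-1}+P^{-\eta/2}\,m_{k+1}.
\]
Since $m_\ell\le1$ and $P^{-\eta/2}\le1/2$, iteration yields $m_0\le2m(P^{1-\eta},0)+3P^{-\kappa-1}$, which proves (\ref{thm1}).

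Now suppose that all $|p_i(0)|\le p_0$. Take $0<\delta<1/2$, $2\varepsilon=\delta$ and $K=6$. Apply (\ref{thm1}) at the level $\Lambda=P^{1-\delta}$, with exponents $\delta$ and $12$ in place of $\eta$ and $\kappa$. For large $P$ it gives $\mu\le\Lambda^{-12}\le P^{-6}$ up to the time $\Lambda^{5-\delta}\ge P^{5-6\delta}$. The crossing time (\ref{cross}) is then at least $cP^7$. Hence $\max_i|p_i(t)|\le P$ for $t\le P^{5-6\delta}$. As $\delta$ is arbitrary, the second assertion follows.

\medskip
{\it (vi)} Theorem 2 rests on the ballistic motion of the tail particles, the mechanism identified in ref.~\cite{bd}. Let $0<\delta<1$ and $\delta'=\delta/(6\nu)$. Take $2\varepsilon=\delta'$ and $K=\nu+5$, so that $\Lambda=P^{1-\delta'}$. Suppose that $P$ is large and $\Lambda^{1-\delta'}\le P_*$. Since $\Lambda^{5-\delta'}\ge P^{5-\delta}$, Theorem 1 at the level $\Lambda$, together with (\ref{tail}), gives
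\begin{equation}\label{mu}
\mu(s)\le2A\,\Lambda^{(1-\delta')(1-\nu)}+\Lambda^{-\nu}\le CP^{1-\nu+\delta/3}\qquad\text{for }0\le s\le P^{5-\delta}.
\end{equation}
Given a large $t\le P_*^{\,b-\delta}$, choose $P=t^{1/(b-\delta)}\le P_*$. The crossing time (\ref{cross}) is at least $cP^{\nu-\delta/3}>t$. So every particle with $|p_i(0)|>P$ keeps its direction and a speed above $P/2$ throughout $[0,t]$. By (\ref{tail}),
\begin{equation}\label{flight}
\frac1N\,\#\{i:|\theta_i(t)-\theta_i(0)|\ge Pt/2\}\ge aP^{1-\nu}.
\end{equation}
Hence $\sigma^2(t)\ge(a/4)\,t^{2-(\nu-3)/(b-\delta)}$, and (a) follows on taking $\delta\le\eta$ small enough. Under the hypothesis of (c), the bound $\mu\le A\Lambda^{1-\nu}$ holds on all of $[0,t]$, and the same argument applies with $b=\nu$.

For (b) we use the fact that a large population of fast particles, if one ever forms, itself produces a large displacement. Put $P=t^{2/(\nu+3)}\le P_*$ and $Y=\max_{[0,t]}\sigma^2$, and suppose that $Y\le P^{6-\eta}$. Choose $\ell$, $\varepsilon$, $K$ and the scales (\ref{scales}) as in {\it (v)}, with $\kappa=\nu$, and let $m_k=\max_{[0,t]}m(P_k,\cdot)$. Every $s\in[0,t]$ is an endpoint of a subinterval of $[0,t]$ of length
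\[
\tau_k=\min\Big\{\frac t2,\ \frac{cP_k}{m_{k+1}+P_k^{-K}}\Big\}.
\]
By (\ref{cross}), each particle that is faster than $P_k$ at time $s$ travels at least $P_k\tau_k/2$ during this subinterval. On the other hand, the mean square displacement between any two times of $[0,t]$ is at most $4Y$. Therefore
\[
m_k\le\frac{16Y}{P_k^2\tau_k^2}\le CY\big[P_k^{-2}t^{-2}+P_k^{-4}m_{k+1}^2+P_k^{-2K}\big].
\]
By (\ref{energy}), $P_k^{-4}m_{k+1}\le2UP_{k+1}^{-6}$. The three terms on the right are thus at most $CP^{1-\nu-9\eta/10}$, $CP^{-7\eta/10}m_{k+1}$ and $CP^{-\nu}$. For large $P$ we obtain
\[
m_k\le P^{1-\nu-\eta/2}+P^{-\eta/2}m_{k+1},
\]
and iteration gives $m_0\le2P^{1-\nu-\eta/2}+P^{-\nu-1}$. This contradicts $m(P,0)\ge aP^{1-\nu}$. So $Y>P^{6-\eta}\ge t^{12/(\nu+3)-\eta}$, which is (b).

\medskip
{\it (vii)} Theorem 3 uses the discreteness of the sample. The energy bound follows from the law of large numbers and the boundedness of $V$. For each of the $O(\ln N)$ levels $p=2^k$ with $1\le p\le2P_*$, the number $Nm(p,0)$ is binomial, with mean of order $Np^{1-\nu}\ge cN^{\eta(\nu-1)}$. By Chebyshev's inequality, with probability tending to one all these numbers lie within a factor $2$ of their means. Monotonicity in $p$ then gives (\ref{tail}). The same argument applies to any smaller $\eta>0$.

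Let $P$ and $P'$ be the two largest values of $|p_i(0)|$. For power-law tails, $N^{-1/(\nu-1)}(P,P')$ converges in law to a pair $(X,X')$ with $0<X'<X<\infty$ almost surely \cite{resnick}. So the event
\[
\rho\le N^{-1/(\nu-1)}P\le1/\rho,\qquad P'\le(1-\rho)P
\]
has probability as close to one as we wish, if $0<\rho<1/2$ is small and $N$ is large. It suffices to prove (\ref{thm3}) on this event, for each fixed $\rho$ and large $N$.

Take $\delta=\eta$ in {\it (vi)}, and use (\ref{tail}) with $P_*$ so close to $N^{1/(\nu-1)}$, in exponent, that $\Lambda^{1-\delta'}\le P_*$. Then (\ref{mu}) holds. Choose $\varphi\ge0$ supported in $1-\rho\le|x|\le1$, with $\varphi=1$ at $|x|=1-\rho/2$. The gap between $P'$ and $P$ gives $\Phi(0)=0$. Apply (\ref{pop}) with $T=P^{5-\delta}$, noting that $5\delta'\le\delta/3$:
\[
\Phi(t)\le C\big[(\Lambda^{-2}+P^{-\delta+5\delta'})P^{1-\nu+\delta/3}+P^{-\nu}\big]\le CP^{1-\nu-\delta/3}<\frac1N .
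\]
A single particle with $|p_i|=(1-\rho/2)P$ would contribute $1/N$ to $\Phi$, so no particle reaches this speed before $T$. The fastest particle therefore keeps its direction and a speed above $P/2$. This gives $\sigma^2(t)\ge P^2t^2/(4N)$ for $t\le T$, and (\ref{thm3}) follows.

\medskip
{\it (viii)} We can now compare with the predictions under dispute. The exponent in Theorem 2(a) exceeds $2/(3-q)=\nu/(\nu-1)$ for $9/7\le q<5/3$, and that of part (c) exceeds it for all $1<q<5/3$. In these cases the relation $\gamma=2/(3-q)$ is false if $q$ denotes the index of the momentum distribution. All our exponents lie below the kinetic value $(\nu+7)/(\nu+2)$, and are consistent with it.

For $q=3/2$, for instance, we obtain $\sigma^2\ge t^{7/4-\eta}$ up to $t=N^{4/3-\eta}$, whereas $2/(3-q)=4/3$. The bound (\ref{thm3}) then gives $\sigma^2\ge N^{-1/3-\eta}t^2$ up to $t=N^{5/3-\eta}$. For every $q>13/9$, (\ref{thm3}) shows that $\sigma^2/t$ comes to exceed $N$ by a power of $N$. This excludes normal diffusion even with a coefficient as large as the collisional time. The drift of the centre of mass contributes only a term of order $t^2/N$, which is smaller than all these bounds.

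Three further consequences follow directly. First, (\ref{flight}) bounds the displacement moment of order $z<\nu-1$ from below by $t^{\,z-(\nu-1-z)/b-\eta}$. The exponent exceeds $z/2$ when $z>2(\nu-1)/(b+2)$ and $\eta$ is small, so some moments are anomalous for every $1<q<5/3$.

Second, $\sigma^2(t)$ is the integral over $[0,t]^2$ of the correlation $C_p(s,s')=N^{-1}\sum_ip_i(s)p_i(s')$. For $\nu<8$, no bound $C_p(s,s')\le C(1+|s-s'|)^{-\alpha}$ with $\alpha>(\nu-3)/b$ can therefore hold uniformly in $N$. At $q=3/2$, an $N$-independent $q'$-exponential envelope would need $q'\ge5$.

Third, the arguments of {\it (ii)--(vi)} are unchanged if $N^{-1}\sum_i$ is replaced by integration against a probability measure on initial data. Theorems 1 and 2 thus hold for solutions of the Vlasov equation, where one may take $P_*=\infty$.

\medskip
In conclusion, superdiffusion from Tsallis-distributed momenta follows from Hamilton's equations alone, at finite $N$ and through violent relaxation. Its proof uses energy conservation, averaging and a cancellation between pairs of fast particles, and needs neither a generalized entropy nor a kinetic closure. The results have clear limits. Our exponents are lower bounds, which are compatible with ballistic motion and which we do not expect to be sharp. Our $q$ describes the initial momenta, and is not the index fitted to correlations in ref.~\cite{epn}. For the water bags simulated there, we prove that the momenta grow at most as $t^{1/5+\eta}$, uniformly in $N$, but we do not derive the reported diffusion exponent. Finding that exponent, and deciding whether $1/5$ is optimal, remain open problems.

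\begin{thebibliography}{99}
\bibitem{reply} A. Rapisarda and A. Pluchino, Europhys. News {\bf 37}/2, 10 (2006).
\bibitem{comment} T. Dauxois, F. Bouchet and S. Ruffo, {\it Controversy about the applicability of Tsallis statistics to the HMF model}, hal-00069490 (2006).
\bibitem{epn} A. Rapisarda and A. Pluchino, Europhys. News {\bf 36}, 202 (2005).
\bibitem{bukman} C. Tsallis and D. J. Bukman, Phys. Rev. E {\bf 54}, R2197 (1996).
\bibitem{afr} A. Antoniazzi, D. Fanelli and S. Ruffo, arXiv:0711.1660 (2007).
\bibitem{bd} F. Bouchet and T. Dauxois, Phys. Rev. E {\bf 72}, 045103(R) (2005).
\bibitem{ybd} Y. Y. Yamaguchi, F. Bouchet and T. Dauxois, J. Stat. Mech. P01020 (2007).
\bibitem{bh} W. Braun and K. Hepp, Commun. Math. Phys. {\bf 56}, 101 (1977); R. L. Dobrushin, Funct. Anal. Appl. {\bf 13}, 115 (1979).
\bibitem{cr} E. Caglioti and F. Rousset, J. Stat. Phys. {\bf 129}, 241 (2007); Commun. Math. Phys. {\bf 277}, 11 (2008).
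\bibitem{fr} E. Faou and F. Rousset, Arch. Ration. Mech. Anal. {\bf 219}, 887 (2016).
\bibitem{frs} E. Faou, F. Rousset and T. Seetohul, arXiv:2609.16998 (2026).
\bibitem{neishtadt} A. I. Neishtadt, J. Appl. Math. Mech. {\bf 48}, 133 (1984).
\bibitem{cew} N. Cuneo, J.-P. Eckmann and C. E. Wayne, Nonlinearity {\bf 30}, R81 (2017).
\bibitem{fbc} J.-B. Fouvry, B. Bar-Or and P.-H. Chavanis, Phys. Rev. E {\bf 100}, 052142 (2019).
\bibitem{ckstt} J. Colliander, M. Keel, G. Staffilani, H. Takaoka and T. Tao, J. Amer. Math. Soc. {\bf 16}, 705 (2003).
\bibitem{resnick} S. I. Resnick, {\it Extreme Values, Regular Variation, and Point Processes} (Springer, New York, 1987).
\end{thebibliography}

\end{document}
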